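\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}

\def\AA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}

\newcommand\cC{\mathcal{C}}
\newcommand\cO{\mathcal{O}}
\newcommand\cS{\mathcal{S}}
\newcommand\frb{\mathfrak{b}}
\newcommand\frg{\mathfrak{g}}
\newcommand\frt{\mathfrak{t}}
\newcommand{\Ad}{\operatorname{Ad}}

\title[Kloosterman and Airy connections via Birkhoff factorization]{Kloosterman and Airy connections\\ via Birkhoff factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
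We give a short proof of the theorem of Hohl and Jakob that Kloosterman $G$-connections are physically rigid, for every simple complex group $G$ and every regular monodromy class. Birkhoff factorization brings such a connection into a normal form with values in Kostant's section, and the local data determine this form. The same argument applies to Airy connections. It uses neither Stokes data nor the geometric Langlands correspondence, and it has no case distinctions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Kloosterman connections}
Let $G$ be a simple complex algebraic group, of any isogeny type, with Coxeter number $h$. A \emph{Kloosterman $G$-connection} has two singularities on $\PP^1$: a regular one at $0$, and an isoclinic one of slope $1/h$ at $\infty$. The basic example is due to Frenkel and Gross \cite{FG}. Heinloth, Ng\^o and Yun constructed the $\ell$-adic counterparts and conjectured that they are \emph{physically rigid}, that is, determined up to isomorphism by their restrictions to the punctured formal discs at the singularities \cite[Conjecture~7.1]{HNY}.

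For connections with regular unipotent monodromy, rigidity was proved by Kamgarpour and Sage \cite{KS} when $G=\mathrm{SL}_n$, and by Yi \cite{Yi}, using Hecke eigensheaves, when $G$ is adjoint. The general case is due to Hohl and Jakob \cite{HJ}. More recently, Kamgarpour and Whitbread \cite{KW} combined the method of \cite{HJ} with point counts to find further rigid connections, and Xu and Yi \cite{XY} obtained $p$-adic and $\ell$-adic rigidity results.

We reprove the theorem of Hohl and Jakob in its strongest form, \cite[Theorem~5.3.1]{HJ}.

\begin{theorem}[{see Theorems \ref{thm:unique} and \ref{thm:exist}}]\label{thm:main}
Let $\cC\subset G$ be a regular conjugacy class and $X$ an isoclinic irregular type of slope $1/h$. Up to isomorphism, exactly one Kloosterman $G$-connection has monodromy in $\cC$ at $0$ and irregular class $X$ at $\infty$. In particular, this connection is physically rigid.
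\end{theorem}

The proof in \cite{HJ} extends the irregular Riemann--Hilbert correspondence to Stokes-filtered $G$-local systems, describes their moduli by braid varieties, and arrives at Steinberg's cross-section through results of He and Lusztig. If $G$ is not simply connected, the cross-section can meet $\cC$ several times. A computation in group cohomology, completed by a check of each Dynkin type, then identifies these points with one another.

We work with the connection matrix instead. After extending the bundle over $0$, the connection is $d+A\,dz/z$ with $A$ a polynomial. We show that a polynomial gauge transformation turns it into
\begin{equation}\label{eq:normal}
d+(R+azf_\theta)\frac{dz}{z},
\end{equation}
where $f_\theta$ is a lowest root vector and $R$ lies in Kostant's section. The residue at $0$ determines $R$, and the leading term at $\infty$ determines $a$. Kostant's section depends only on the Lie algebra, so the isogeny type plays no role.

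The form \eqref{eq:normal} is a familiar variant of the Frenkel--Gross connection. Our contribution is the direct proof that every Kloosterman connection has this form, and its steps have the following precedents. The use of loop factorization to simplify a differential equation globally goes back to Birkhoff. The local part of Lemma~\ref{lem:infty} is a version of the parahoric normal forms of Bremer--Sage \cite[Theorem~2.14]{BS} and Jakob--Yun \cite[Lemma~2.10]{JY}. The first half of the proof of Lemma~\ref{lem:alcove} recovers the observation of Kamgarpour--Sage \cite[\S3.3]{KS} that a non-nilpotent leading term of depth $1/h$ occurs only at the barycentre of an alcove. Its second half parallels the determination of the double cosets that support the automorphic form in \cite{HNY}. We prove both lemmas in full, using only the classical facts recalled in Section~\ref{s:setting}.

\subsection{Airy connections}
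An \emph{Airy $G$-connection} has a single singularity on $\PP^1$, at $\infty$, which is isoclinic of slope $1+1/h$; see \cite{KS2,JY} for their construction. The same normal form, multiplied by $z$, gives \cite[Theorem~5.5.2]{HJ}.

\begin{theorem}[{see Theorem \ref{thm:airy}}]
An Airy $G$-connection is determined up to isomorphism by its irregular class, and is therefore physically rigid.
\end{theorem}

The separate result of \cite{HJ} on generalized Kloosterman connections, of slope $1/m$ with $m<h$, is not treated here.

\subsection{Organization of the paper}
Section~\ref{s:setting} fixes notation and states the classical results we use. Section~\ref{s:normal} establishes the normal form, and Section~\ref{s:rigidity} deduces the two theorems.

\section{Setting and notation}\label{s:setting}

\subsection{The group $G$ and its affine roots}\label{ss:roots}
Fix a maximal torus $T\subset G$, with Lie algebra $\frt\subset\frg$ and Weyl group $W$. Choose simple roots $\alpha_1,\dots,\alpha_r$. The highest root $\theta$ has height $h-1$. Define $\rho^\vee\in\frt$ by $\alpha_j(\rho^\vee)=1$ for $1\le j\le r$. Let $\frt_\QQ$ and $\frt_\RR$ be the rational and real spans of the cocharacter lattice $X_*(T)\subset\frt$.

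An \emph{affine root} is a function $\alpha+k$ on $\frt$, with $\alpha$ a root and $k\in\ZZ$. The zero sets of the affine roots cut $\frt_\RR$ into \emph{alcoves}, which the affine Weyl group permutes transitively. Each alcove is defined by inequalities $\beta_0,\dots,\beta_r>0$, where the $\beta_j$ are its \emph{simple affine roots}. For the \emph{fundamental alcove} these are $\beta_0=1-\theta$ and $\beta_j=\alpha_j$ for $j\ge1$. We use the following standard facts \cite[Ch.~VI, \S2]{Bou}.
\begin{itemize}
\item An affine root that is positive on the alcove is a combination of the $\beta_j$ with non-negative integer coefficients.
\item The linear parts of any $r$ of the $\beta_j$ are linearly independent.
\item We have $\sum_j n_j\beta_j=1$ for positive integers $n_j$ with $\sum_j n_j=h$.
\item An alcove whose closure contains $0$ is a $W$-translate of the fundamental one.
\end{itemize}

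\subsection{Kostant's section}
Choose non-zero vectors $e_j\in\frg_{\alpha_j}$ and $f_\theta\in\frg_{-\theta}$. Put $e=e_1+\dots+e_r$ and complete it to an $\mathfrak{sl}_2$-triple $(e,2\rho^\vee,f)$. The centralizer $\frg^f$ is graded by height, lies in negative heights, and contains $f_\theta$. \emph{Kostant's section} is $\cS=e+\frg^f$. Let $\frb^-$ be the negative Borel subalgebra and $U^-\subset G$ the corresponding maximal unipotent subgroup. Note that $U^-$ fixes $f_\theta$.

\begin{theorem}[{\cite{Ko1}, \cite[\S1]{Ko2}}]\label{thm:kostant}
Every element of $e+\frb^-$ is $U^-$-conjugate to an element of $\cS$, and every regular element of $\frg$ is $G$-conjugate to an element of $\cS$. The homogeneous invariant polynomials of degree at most $h$ separate the points of $\cS$. In particular, conjugate elements of $\cS$ are equal.
\end{theorem}

\subsection{$G$-connections}\label{ss:conn}
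All connections are algebraic. Let $z$ be the coordinate on $\AA^1$ and put $\delta=z\,d/dz$. On a trivial bundle we write a connection as $d+A\,dz/z$, so that gauge transformations act by
\[
g\cdot A=\Ad(g)A-\delta(g)g^{-1}.
\]
A connection is \emph{regular singular} at $0$ if over $\CC(\!(z)\!)$ it can be written with $A\in\frg[\![z]\!]$. Two such connections are isomorphic over $\CC(\!(z)\!)$ if and only if their monodromies around $0$ are conjugate in $G$. This follows from \cite[Ch.~II, \S1]{De}, applied in a faithful representation.

At $\infty$ we use
\[
K=\CC(\!(z^{-1})\!),\qquad L=\bigcup_{n\ge1}\CC(\!(z^{-1/n})\!),\qquad \cO=\bigcup_{n\ge1}\CC[\![z^{-1/n}]\!].
\]
The \emph{degree} of a series is the largest exponent of $z$ in it, and the corresponding term is its \emph{leading term}. The automorphism $\sigma\colon z^q\mapsto \exp(2\pi iq)z^q$ of $L$ commutes with $\delta$ and has fixed field $K$. Each $x\in\frt_\QQ$ gives an element $z^x\in T(L)$, with $\sigma(z^x)=\exp(2\pi ix)z^x$ and $z^x\cdot A=\Ad(z^x)A-x$.

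\begin{defn}\label{def:isoclinic}
Let $\nu$ be $1/h$ or $1+1/h$. An \emph{isoclinic irregular type} of slope $\nu$ is a sum
\[
X=\sum_{j=1}^{h\nu}X_{j/h}\,z^{j/h},\qquad X_{j/h}\in\frt,
\]
with $X_\nu$ regular and $\sigma(X)\in WX$. A connection given over $K$ by $A\in\frg(K)$ has \emph{irregular class} $X$ if $g\cdot A\in X+\frg(\cO)$ for some $g\in G(L)$. It is then called \emph{isoclinic of slope $\nu$}.
\end{defn}

The condition on $A$ depends only on the $W$-orbit of $X$. By \cite[Lemma~2.2]{JY}, this is the notion used in \cite{JY,HJ}, up to a sign caused by the choice of coordinate.

\subsection{Birkhoff factorization}
Write $G[z]=G(\CC[z])$.

\begin{theorem}\label{thm:birkhoff}
\leavevmode
\begin{enumerate}
\item Every $G$-bundle on $\AA^1$ is trivial.
\item For $x\in\frt_\QQ$ and $g\in G(K)$, one can write $z^xg=pz^y\gamma$ with $p\in G(\cO)$, $y\in\frt_\QQ$ and $\gamma\in G[z]$.
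\end{enumerate}
\end{theorem}

For (1), see \cite{RR}. Part (2) restates the Birkhoff--Grothendieck decomposition
\[
G(K)=\bigcup_{\mu\in X_*(T)}I\,z^\mu\,G[z],
\]
where $I$ is the Iwahori subgroup of any alcove (see \cite{Gr} and \cite[Proposition~1.1]{HNY}). Indeed, $I$ is generated by $T(\CC[\![z^{-1}]\!])$ and the root subgroups $U_\alpha(z^k\CC[\![z^{-1}]\!])$ with $\alpha+k$ negative on the alcove. If we choose the alcove so that its closure contains $x$, then $z^xIz^{-x}\subset G(\cO)$, and (2) holds with $y=x+\mu$.

\section{A normal form for connections}\label{s:normal}

\subsection{Reduction at infinity}
We first extract a polynomial factor from the formal gauge transformation in Definition~\ref{def:isoclinic}.

\begin{lemma}\label{lem:infty}
If $A\in\frg(K)$ has irregular class $X$, then there are $\gamma\in G[z]$, $y\in\frt_\QQ$ and $p\in G(\cO)$ with
\[
\Ad(pz^y)(\gamma\cdot A)\in X+\frg(\cO).
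\]
\end{lemma}

\begin{proof}
Choose $g\in G(L)$ with $g\cdot A\in X+\frg(\cO)$. By the usual formal diagonalization we may assume that $g\cdot A=X+H$ with $H\in\frt$. (As $X_\nu$ is regular, the root components in degree $-q\le0$ are removed successively by transformations $\exp(Yz^{-q-\nu})$. The remaining terms of negative degree are removed by an element of $T(\cO)$.) Fix a decomposition $\CC=\QQ\oplus V$ of $\QQ$-vector spaces. Multiplying $g$ on the left by $z^{x_0}$, for $x_0\in\frt_\QQ$, subtracts $x_0$ from $H$. So we may also assume $H\in\frt_\QQ\otimes_\QQ V$.

We claim that $c=\sigma(g)g^{-1}$ is constant. Since $\sigma(A)=A$, we have $c\cdot(X+H)=\sigma(X)+H$. In a faithful representation in which $T$ is diagonal, this reads
\[
\delta(c)=c\,(X+H)-(\sigma(X)+H)\,c.
\]
Thus each non-zero entry $u$ of $c$ satisfies $\delta(u)=(\phi+v)u$, where $\phi$ is a linear combination of positive powers of $z$ and $v\in V$. As $\delta$ does not raise degrees, $\phi=0$. Every exponent in $u$ then equals $v$, so it lies in $\QQ\cap V=0$. This proves the claim.

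For some $n\ge1$ we have $g=\sigma^n(g)=c^ng$. So $c$ has finite order, and $c=g_1\exp(2\pi ix)g_1^{-1}$ with $g_1\in G$ and $x\in\frt_\QQ$. The element $z^{-x}g_1^{-1}g$ is fixed by $\sigma$, whence $g\in g_1z^xG(K)$. Theorem~\ref{thm:birkhoff}(2) now gives $g=pz^y\gamma$. Finally, the gauge action and the adjoint action of $pz^y$ differ by $\delta(p)p^{-1}+\Ad(p)y\in\frg(\cO)$.
\end{proof}

\subsection{Leading terms of degree $1/h$}
The next lemma is where the Coxeter number enters.

\begin{lemma}\label{lem:alcove}
Let $M\in\frg[z]$ and $y\in\frt_\QQ$. Suppose that $\Ad(z^y)M$ has leading term $Zz^{1/h}$ with $Z$ not nilpotent. Then $M$ is conjugate under $G$ to $R+azf_\theta$, for some $R\in\cS$ and $a\in\CC$ such that $e+af_\theta$ is conjugate to $Z$.
\end{lemma}

\begin{proof}
For an affine root $\beta=\alpha+k$, let $M_\beta\in\frg_\alpha$ be the $\alpha$-component of the coefficient of $z^k$ in $M$. It contributes $M_\beta z^{\beta(y)}$ to $\Ad(z^y)M$. Hence
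\[
Z=\sum_{\beta\in\Psi}M_\beta,\qquad\text{where }\Psi=\{\beta\mid M_\beta\ne0,\ \beta(y)=1/h\}.
\]
Choose an alcove whose closure contains $y$, with simple affine roots $\beta_0,\dots,\beta_r$. The elements of $\Psi$ are positive on it, so they are non-negative integer combinations of the $\beta_j$.

Each $\beta_j$ occurs in some element of $\Psi$. Otherwise, pick $\xi\in\frt_\RR$ on which the linear parts of the other $r$ simple affine roots are positive. Then $Z$ is a sum of root vectors whose roots are positive on $\xi$, so $Z$ is nilpotent. It follows that $\beta_j(y)\le 1/h$ for all $j$, and
\[
1=\sum_jn_j\beta_j(y)\le\frac1h\sum_jn_j=1.
\]
Therefore $\beta_j(y)=1/h$ for all $j$, and $\Psi=\{\beta_0,\dots,\beta_r\}$.

Since $M$ is a polynomial, every $\beta=\alpha+k\in\Psi$ satisfies $\beta(0)=k\ge0$. So the closure of the alcove contains $0$. After conjugating by an element of $N_G(T)$, the alcove is the fundamental one and $y=\rho^\vee/h$.

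A component of $M$ of height $m$ and degree $k\ge0$ must now satisfy $k+m/h\le1/h$. Thus either $k=0$ and $m\le1$, or $k=1$ and $m=1-h$. The components $M_{\alpha_j}$ are non-zero because $\alpha_j\in\Psi$, and conjugating by $T$ makes them equal to $e_j$. Then
\[
M\in e+\frb^-+azf_\theta\qquad\text{and}\qquad Z=e+af_\theta
\]
for some $a$. As $U^-$ fixes $f_\theta$, Theorem~\ref{thm:kostant} completes the proof.
\end{proof}

\begin{prop}\label{prop:normal}
Let $\varepsilon\in\{0,1\}$, and let $A\in z^\varepsilon\frg[z]$ have irregular class $X$ of slope $\nu=\varepsilon+1/h$. Then there are $\gamma\in G[z]$, $R\in\cS$ and $a\in\CC$ with
\[
\gamma\cdot A=z^\varepsilon(R+azf_\theta).
\]
Moreover, $e+af_\theta$ is conjugate to $X_\nu$, and $\gamma\cdot A$ is $\Ad(G(L))$-conjugate to an element of $X+\frg(\cO)$.
\end{prop}

\begin{proof}
Take $\gamma,y,p$ from Lemma~\ref{lem:infty}. Since $\delta(\gamma)\gamma^{-1}\in z\frg[z]$, we have $\gamma\cdot A=z^\varepsilon M$ with $M\in\frg[z]$. The leading term of $\Ad(z^y)M$ is $Zz^{1/h}$, where $Z=\Ad(p(\infty))^{-1}X_\nu$ is regular semisimple. Apply Lemma~\ref{lem:alcove} and absorb the constant conjugation into $\gamma$.
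\end{proof}

\section{Physical rigidity}\label{s:rigidity}

\subsection{Physical rigidity of Kloosterman connections}
For uniqueness, no assumption on the monodromy is needed.

\begin{theorem}\label{thm:unique}
Two Kloosterman $G$-connections with conjugate monodromies at $0$ and the same irregular class $X$ at $\infty$ are isomorphic. In particular, every Kloosterman $G$-connection is physically rigid.
\end{theorem}

\begin{proof}
By \S\ref{ss:conn}, both connections are isomorphic over $\CC(\!(z)\!)$ to the same $d+A_0\,dz/z$, with $A_0\in\frg[\![z]\!]$. Use these isomorphisms to glue each bundle to the trivial bundle on the formal disc at $0$ \cite{BL}, and trivialize the resulting bundles on $\AA^1$. The connections become $d+A_j\,dz/z$ for $j=1,2$, where $A_j\in\frg[z]$ and $A_j(0)$ is conjugate to $A_0(0)$.

A gauge transformation $\gamma\in G[z]$ conjugates $A_j(0)$ by $\gamma(0)$. By Proposition~\ref{prop:normal} we may therefore assume that $A_j=R_j+a_jzf_\theta$, where $R_j\in\cS$ is conjugate to $A_0(0)$ and $e+a_jf_\theta\in\cS$ is conjugate to $X_{1/h}$. Conjugate elements of $\cS$ are equal, so $R_1=R_2$ and $a_1=a_2$.
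\end{proof}

\subsection{Existence of Kloosterman connections}
Recall from \cite[\S3]{St} that an element of $G$ with Jordan decomposition $su$ is regular if and only if $u$ is regular in $C_G(s)^\circ$, and that the regular unipotent elements of a connected reductive group form one conjugacy class.

\begin{theorem}\label{thm:exist}
For every regular conjugacy class $\cC$ and every isoclinic irregular type $X$ of slope $1/h$, some Kloosterman $G$-connection has monodromy in $\cC$ and irregular class $X$.
\end{theorem}

\begin{proof}
\emph{The irregular class.} Put $\zeta=\exp(2\pi i/h)$. The regular element $X_{1/h}$ is conjugate to some $R=e+\sum_{m=1}^{h-1}R_m\in\cS$, with $R_m$ of height $-m$. Since $\sigma(X)\in WX$, the element $R$ is conjugate to $\zeta R$, and hence to
\[
\Ad(\exp(-2\pi i\rho^\vee/h))(\zeta R)=e+\sum_m\zeta^{m+1}R_m\in\cS.
\]
So this element equals $R$, which means that $R=e+af_\theta$. Here $a\neq0$, since $R$ is not nilpotent. Put $e_0=af_\theta$, and for $\lambda\in\frt$ and $\tau\in\CC^{r+1}$ let
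\[
A_\tau=\lambda+\tau_0ze_0+\tau_1e_1+\dots+\tau_re_r.
\]
For $\mathbf 1=(1,\dots,1)$ we get $z^{\rho^\vee/h}\cdot A_{\mathbf 1}=Rz^{1/h}+\lambda-\rho^\vee/h$. Thus $A_{\mathbf 1}$ defines a Kloosterman connection of irregular class $X$, whatever $\lambda$ is.

\emph{The choice of $\lambda$.} Choose $\lambda$ so that $s=\exp(-2\pi i\lambda)$ is the semisimple part of an element of $\cC$. For all but countably many $\eta\in\RR$, the same affine roots vanish at $\lambda$ and at $\lambda'=\operatorname{Re}\lambda+\eta\operatorname{Im}\lambda\in\frt_\RR$. Fix such an $\eta$. Moving $\lambda$ and $\lambda'$ by the affine Weyl group only conjugates $s$, so we may assume that $\lambda'$ lies in the closure of the fundamental alcove.

Let $\beta_0,\dots,\beta_r$ be the simple affine roots of this alcove, and put $J=\{j\mid\beta_j(\lambda)=0\}$. Up to sign, every affine root vanishing at $\lambda$ is a non-negative integer combination of the $\beta_j$ with $j\in J$. The linear parts of these $\beta_j$ therefore form a base of the root system $\{\alpha\mid\alpha(\lambda)\in\ZZ\}$ of $C_G(s)^\circ$. Hence $N=\sum_{j\in J}e_j$ is regular nilpotent in the Lie algebra of $C_G(s)^\circ$, and $s\exp(-2\pi iN)\in\cC$.

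\emph{The monodromy.} Let $\mu(\tau)\in G$ be the monodromy of $d+A_\tau\,dz/z$ along the unit circle, based at $1$. It depends continuously on $\tau$. Conjugation by $T$ rescales $\tau_1,\dots,\tau_r$ arbitrarily, and rescaling $z$ rescales $\tau_0$ alone. So all $\mu(\tau)$ with $\tau\in(\CC^\times)^{r+1}$ lie in the conjugacy class $\cC'$ of $\mu(\mathbf 1)$, and every $\mu(\tau)$ lies in $\overline{\cC'}$.

If $\tau$ is the indicator function of $J$, then $A_\tau=\lambda+\Ad(z^{-\lambda})N$. This connection has the multivalued flat section $z^{-\lambda}z^{-N}$, so $\mu(\tau)=s\exp(-2\pi iN)\in\cC$. Thus $\cC\subset\overline{\cC'}$. Regular classes have maximal dimension, so $\cC'=\cC$.
\end{proof}

Theorems \ref{thm:unique} and \ref{thm:exist} together prove Theorem~\ref{thm:main}.

\subsection{Physical rigidity of Airy connections}
Here the lower terms of $X$ take over the role of the residue.

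\begin{theorem}\label{thm:airy}
Two Airy $G$-connections with the same irregular class $X$ are isomorphic.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:birkhoff}(1), an Airy connection has the form $d+A\,dz/z$ with $A\in z\frg[z]$. By Proposition~\ref{prop:normal} we may assume that $A=z(R+azf_\theta)$. As before, $a$ is determined by $X_\nu$. Moreover, $R+azf_\theta$ is conjugate over $L$ to an element of $z^{-1}X+z^{-1}\frg(\cO)$, and $z^{-1}X$ has degree $1/h$. For a homogeneous invariant polynomial $P$ of degree $n\le h$, the difference
\[
P(R+azf_\theta)-P(z^{-1}X)
\]
therefore has degree at most $(n-1)/h-1<0$. So $P(R)$ is the constant term of $P(z^{-1}X)$. By Theorem~\ref{thm:kostant}, $R$ is determined by $X$ as well.
\end{proof}

\end{document}
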